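\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=blue!45!black,citecolor=blue!45!black,urlcolor=blue!45!black]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Pbb}{\mathbb P}
\newcommand{\Ebb}{\mathbb E}
\newcommand{\cC}{\mathcal C_{n,p}}
\newcommand{\cT}{\mathcal T_{n,p}}

\title{The sharp threshold for reconstructing random graphs from 2-neighborhoods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
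We determine the sharp threshold and the critical window for reconstructing
$G(n,p)$ from the multiset of its rooted induced 2-neighborhoods. If
$n^3p^4=\frac9{16}\log n+\frac1{16}\log\log n+c$, the probability of
reconstructibility tends to $\exp(-\frac{\sqrt3}{32\pi}e^{-4c})$. The second
reconstruction transition occurs at
$p\sim\frac{\sqrt3}{2}n^{-3/4}(\log n)^{1/4}$. This improves both the upper
bound $n^{-3/4}(\log n)^3$ of Chen~\cite{Chen} and the lower bound
$\frac13n^{-3/4}(\log n)^{1/4}$ of Johnston, Kronenberg, Roberts and
Scott~\cite{JKRS}. We show that, in the critical window, all ambiguity comes
from switching pairs of edges that lie on no short cycle.
\end{abstract}

\section{Introduction}

In graph shotgun assembly, introduced by Mossel and Ross~\cite{MR}, one is given
the ball of a fixed radius around every vertex of a graph, with the vertex names
erased, and is asked to recover the graph. We study this problem for balls of
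radius 2 in the Erd\H os--R\'enyi graph $G(n,p)$.

Write $B_2(G,v)$ for the induced subgraph on the vertices within distance 2 of
$v$, rooted at $v$. The \emph{deck} $D_2(G)$ is the multiset of isomorphism types
of these rooted graphs. A graph is \emph{reconstructible} if its deck determines
it up to isomorphism among all graphs.

Gaudio and Mossel~\cite{GM} obtained polynomial bounds on the densities at which
$G(n,p)$ is reconstructible. Johnston, Kronenberg, Roberts and Scott~\cite{JKRS}
found a first transition at $p=n^{-5/4}$, where reconstructibility is lost. They
also proved \cite[Theorems~3 and~4]{JKRS} that there is a constant $\gamma>0$
such that, with high probability,
\begin{align}
&G(n,p)\text{ is reconstructible if }p\ge n^{-2/3-\gamma},\label{eq:dense}\\
&G(n,p)\text{ is not reconstructible if }n^{5/4}p\to\infty\text{ and }
p\le\tfrac13n^{-3/4}(\log n)^{1/4}.\label{eq:sparse}
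\end{align}
They asked for the location of the second transition, where reconstructibility
returns. Chen~\cite{Chen} recently found it up to a power of $\log n$, by proving
reconstructibility for $p\ge n^{-3/4}(\log n)^3$.

These results leave open the order of the threshold and whether it is sharp. Our
main theorem gives the asymptotic probability of reconstructibility at every
density above the first transition. Put
\[
\mu=\mu(n,p)=\frac{n^3p}{16\pi}\,e^{-4n^3p^4}.
\]

\begin{theorem}\label{thm:main}
If $n^{5/4}p\to\infty$, then
\[
\Pbb\bigl(G(n,p)\text{ is reconstructible}\bigr)=e^{-\mu}+o(1).
\]
In particular, if $c_n$ is defined by
\begin{equation}\label{eq:window}
n^3p^4=\tfrac9{16}\log n+\tfrac1{16}\log\log n+c_n,
\end{equation}
then
\[
\Pbb\bigl(G(n,p)\text{ is reconstructible}\bigr)\longrightarrow
\begin{cases}
0&\text{if }c_n\to-\infty,\\
\exp\bigl(-\frac{\sqrt3}{32\pi}e^{-4c}\bigr)&\text{if }c_n\to c\in\mathbb R,\\
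1&\text{if }c_n\to\infty.
\end{cases}
\]
\end{theorem}

Thus the second transition is sharp and lies at
$p\sim\frac{\sqrt3}2n^{-3/4}(\log n)^{1/4}$. Inside the window we can also list
all graphs with the given deck. A \emph{square} of a graph $G$ on $[n]$ is a
4-cycle $v_1v_2v_3v_4$ of the complete graph such that
\[
v_1v_2,v_3v_4\in E(G),\quad v_2v_3,v_4v_1\notin E(G),\quad
\deg v_1=\deg v_3,\quad\deg v_2=\deg v_4 .
\]
These four pairs are its \emph{sides}. The square is \emph{clean} if none of its
vertices lies in a triangle and any two of them are at distance at least 4 in
$G-v_1v_2-v_3v_4$. A \emph{switch} is a clean square in which no side has its ends
joined by a path of length 4 in $G$. To \emph{perform} it is to replace
$v_1v_2,v_3v_4$ by $v_2v_3,v_4v_1$. Let $X(G)$ be the number of switches.

\begin{theorem}\label{thm:structure}
Let $G\sim G(n,p)$, where \eqref{eq:window} holds with $c_n\to c\in\mathbb R$.
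Then $X(G)$ converges in distribution to a Poisson variable of mean
$\frac{\sqrt3}{32\pi}e^{-4c}$. With high probability there are exactly $2^{X(G)}$
isomorphism classes of graphs with deck $D_2(G)$, and they are obtained by
performing the subsets of the switches of $G$.
\end{theorem}

\subsection{Related work}

\paragraph{Graph reconstruction.}
Shotgun assembly is a local relative of the Kelly--Ulam problem, in which the
vertex-deleted subgraphs are given. For random graphs that problem was solved by
M\"uller~\cite{Muller} and, in a stronger form, by Bollob\'as~\cite{Bollobas}.

\paragraph{Shotgun assembly.}
For radius at least 3, the second transition was located up to a constant factor
in~\cite{JKRS}. For radius 1, Huang and Tikhomirov~\cite{HT} located it up to a
power of $\log n$. When the average degree is constant the radius has to grow, and
its sharp threshold is due to Ding, Jiang and Ma~\cite{DJM}.

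\paragraph{Methods.}
Switching two edges is the obstruction used in~\cite{JKRS}. The plan of first
proving that two graphs with the same deck are close, and then studying small
differences, appears in~\cite{HT} and~\cite{Chen}, as does the correspondence of
oriented edges used in Section~\ref{sec:global}. We owe several further ideas to
Chen~\cite{Chen}: working with 5-cycles, decoding an endpoint from a sparse random
sample, the sprinkling argument behind Proposition~\ref{prop:single}, and the
comparison of probabilities that removes atypical competitors. We need these in
different forms and prove them in full; no result of~\cite{Chen} is assumed. The
main new ingredients are Proposition~\ref{prop:pairs}, the classification in
Section~\ref{sec:local}, and the exact count of switches.

\subsection{Proof overview}

Two given vertices are joined by about $\lambda=n^3p^4$ paths of length 4 on
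average. There are about $n^4/4$ positions for a switch. Its edges cost $p^2$, its
degree equalities cost $(4\pi np)^{-1}$, and the absence of 4-paths on its four
sides costs $e^{-4\lambda}$. The product is $\mu$, and the method of moments gives
the negative half of Theorem~\ref{thm:main}.

The main work is to exclude every other obstruction. The argument of~\cite{Chen}
uses that each edge lies on $\Theta(\lambda)$ 5-cycles. This fails at the
threshold, where $n^{11/16+o(1)}$ edges are expected to lie on none. Let $G,H$ be
typical graphs with isomorphic 2-neighborhoods at each vertex. An encoding
argument shows that they differ in $o(n^2p)$ edges (Theorem~\ref{thm:global}). We
then show that an average edge of $G$ missing from $H$ lies on only $o(\lambda)$
5-cycles (Proposition~\ref{prop:lost}). The symmetric difference splits into
closed alternating trails with matching degrees. The expected number of such
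trails of length $2\ell$, with $o(\lambda)$ 4-paths at each pair, is at most
$n^{(2-\ell)/8+o(1)}$. This singles out $\ell=2$, and a local argument shows that
all the trails are switches (Theorem~\ref{thm:local}).

\paragraph{Organization.}
Section~\ref{sec:prelim} states the properties of $G(n,p)$ that we use.
Section~\ref{sec:global} bounds the symmetric difference, and
Section~\ref{sec:local} determines its structure. Section~\ref{sec:final} deduces
the two theorems. The results of Section~\ref{sec:prelim} are proved in
Appendices~\ref{app:prelim} and~\ref{app:moments}.

\section{Preliminaries}\label{sec:prelim}

Fix $\gamma\in(0,1/12)$ for which \eqref{eq:dense} holds. In view of
\eqref{eq:dense} and \eqref{eq:sparse}, our standing assumption is
\begin{equation}\label{eq:range}
\tfrac13n^{-3/4}(\log n)^{1/4}\le p\le n^{-2/3-\gamma}.
\end{equation}
We take $n$ sufficiently large, and $C$ denotes a constant that may change between
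occurrences. Set
\begin{gather*}
d=np,\qquad m=n^2p,\qquad\lambda=n^3p^4,\qquad\xi=\lambda-\tfrac9{16}\log n,\\
\tau=\log\log n,\qquad\rho=(\log n)^{-1/20},\qquad
\kappa=\lceil\lambda(\log n)^{-2/3}\rceil .
\end{gather*}
Then $\lambda\ge\frac1{81}\log n$, $d\ge n^{1/4}$, $np^2\le n^{-1/3}$,
$n^2p^3\le n^{-3\gamma}$ and $\kappa\to\infty$. Moreover,
\begin{equation}\label{eq:mu}
\mu=\frac{\lambda^{1/4}}{16\pi}e^{-4\xi}.
\end{equation}

A $j$-path is a simple path with $j$ edges. The number of $j$-paths between $x$
and $y$ in a graph $F$ is $P_j^F(x,y)$, with $P_j^F(x,x)=0$. In particular, an
edge $xy$ lies on $P_4^F(x,y)$ 5-cycles. The set of neighbors of $u$ is $N_F(u)$.
We omit the graph from the notation when it is $G$. Probabilistic statements refer
to $G\sim G(n,p)$.

\subsection{Labels and switches}

For graphs on $[n]$, write $G\equiv_2H$ if for each $u$ there is a rooted
isomorphism $f_u:B_2(G,u)\to B_2(H,u)$. Let $[G]$ be the equivalence class of $G$.
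The map $f_u$ preserves the degrees of $u$ and of its neighbors. Since a 5-cycle
through $u$ lies in the 2-neighborhood of $u$, it also maps the 5-cycles of $G$
through $u$ bijectively to those of $H$ through $u$.

\begin{lemma}[{\cite[Section~3]{JKRS}}]\label{lem:labels}
For each $\varepsilon>0$ there is $\beta>0$ such that, if
$\beta\frac{(\log n)^2}{n(\log\log n)^3}\le p\le n^{-2/3-\varepsilon}$, then with
high probability the rooted 2-neighborhoods of $G$ are pairwise nonisomorphic.
\end{lemma}

This covers \eqref{eq:range}. Every graph with deck $D_2(G)$ can be relabelled to
lie in $[G]$. When the conclusion of Lemma~\ref{lem:labels} holds, an isomorphism
between two members of $[G]$ must fix every vertex. Hence, with high probability,
\begin{equation}\label{eq:labels}
[G]\text{ contains exactly one graph from each isomorphism class with deck }D_2(G).
\end{equation}

\begin{lemma}\label{lem:switch}
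Let $G$ be any graph. If $H$ is obtained by performing a set of switches of $G$
whose pairwise distances in $G$ are at least $4$, then $G\equiv_2H$.
\end{lemma}

\begin{proposition}\label{prop:moments}
For every fixed $r\ge1$, the number $X=X(G)$ of switches satisfies
\[
\Ebb\bigl[X(X-1)\cdots(X-r+1)\bigr]=(1+o(1))\mu^r+o(1).
\]
\end{proposition}

\subsection{Short paths and 5-cycles}

\begin{lemma}\label{lem:basic}
There is a constant $K=K(\gamma)\ge1$ such that, with high probability:
\begin{enumerate}[label=(\alph*),nosep]
\item all degrees are at most $2d$, and the adjacency matrix $\mathbf A$ satisfies
$\|\mathbf A-p\mathbf 1\mathbf 1^{\mathsf T}\|\le K\sqrt d$;
\item $P_2(x,y)\le K$, $P_3(x,y)\le K$ and $P_4(x,y)\le K\lambda$ for all $x,y$;
\item each vertex $z\notin\{x,y\}$ lies on at most $K$ of the 4-paths between $x$
and $y$.
\end{enumerate}
\end{lemma}

Such a graph has at most $m$ edges, and it has two further properties.
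\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} Among any $s$ 4-paths between two given vertices, at least
$s/(3K)$ are internally disjoint. This follows greedily from (c).
\item\label{G2} An edge $xy$ not containing $u$ lies on at most $3K^2$ 5-cycles
through $u$. Indeed, the paths from $u$ to $x$ and to $y$ in such a cycle have
lengths $(1,3)$, $(2,2)$ or $(3,1)$.
\end{enumerate}

The next result says that a map moving few neighbors of $u$ can reproduce few of
the 3-paths that it displaces. Let $\phi:N(u)\to[n]\setminus\{u\}$ be any map, and
put $D(\phi)=\{a:\phi(a)\ne a\}$. A \emph{$\phi$-pair} is a pair $(P,P')$ of
3-paths in $G-u$ such that $P$ joins some $a,b\in N(u)$, the path $P'$ joins
$\phi(a),\phi(b)$, and $\{\phi(a),\phi(b)\}\ne\{a,b\}$. The pair \emph{uses} the
edges of $P\cup P'$.

\begin{proposition}\label{prop:pairs}
With high probability, for all $u$, all $\phi$ and all $L\ge1$, a family of
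$\phi$-pairs in which each edge is used by at most $L$ pairs has at most
$6L\kappa|D(\phi)|$ members.
\end{proposition}

For $z\ne u$, put $\Gamma_u^F(z)=\{w\in N_F(u):P_3^{F-u}(z,w)>0\}$.

\begin{corollary}\label{cor:overlap}
If $G$ satisfies the conclusions of Lemma~\ref{lem:basic} and
Proposition~\ref{prop:pairs}, then $|\Gamma_u(v)\cap\Gamma_u(z)|\le12K\kappa$
whenever $v\in N(u)$ and $z\notin\{u,v\}$.
\end{corollary}

For $S\subseteq E(F)$, let $J_F(S)$ be the number of 5-cycles of $F$ that contain
two vertex-disjoint edges of $S$.

\begin{proposition}\label{prop:single}
With high probability, $J_G(S)\le\lambda|S|/\tau^2$ for every $S\subseteq E(G)$
with $|S|\le\rho m$.
\end{proposition}

\subsection{Light pairs}

A pair $xy$ of distinct vertices, adjacent or not, is \emph{light} in $F$ if
$P_4^F(x,y)\le\lambda/\tau$. A square is light if its four sides are light. Every
switch is a light square. A \emph{light trail} of length $2\ell\ge2$ in $G$ is a
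sequence $v_0,\dots,v_{2\ell}$ such that the pairs $v_iv_{i+1}$ are distinct and
light, $v_iv_{i+1}\in E(G)$ for even $i$, and $\deg v_i$ depends only on the
parity of $i$. Vertices may repeat. The trail is \emph{closed} if $v_0=v_{2\ell}$.

\begin{lemma}\label{lem:light}
If $\xi\ge0$, then the following hold with high probability.
\begin{enumerate}[label=(\alph*),nosep]
\item There are at most $n^{-1/20}/p$ light edges, and at most three at any vertex.
\item Every set $U$ of at most $4n^{-1/20}/p$ vertices spans at most $40|U|$ edges.
\item No light trail has length $20$, and every closed light trail has length $4$.
\item Every light square is clean. If $xy,xy'$ are its two sides at a vertex $x$,
then a 4-path from $x$ to $y$ and a 4-path from $x$ to $y'$ never have the same
first edge.
\item Distinct light squares are at distance at least $4$, and no vertex is within
distance $3$ of five light squares.
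\end{enumerate}
\end{lemma}

\section{Upper bound on the symmetric difference}\label{sec:global}

In this section and the next we assume $\xi\ge0$. Let $\cC$ consist of the graphs
on $[n]$ that satisfy the conclusions of Lemmas~\ref{lem:basic}
and~\ref{lem:light} and Propositions~\ref{prop:pairs} and~\ref{prop:single}. Thus
$G\in\cC$ with high probability.

We show that a distant competitor would allow many edges of $G$ to be computed
from the other edges and a small amount of additional data. Each computed edge
gains a factor of order $p$ in a union bound.

\begin{theorem}\label{thm:global}
With high probability, every $H\in\cC$ with $G\equiv_2H$ satisfies
\[
|E(G)\setminus E(H)|=|E(H)\setminus E(G)|\le\rho m .
\]
\end{theorem}

\begin{proof}
The equality holds because $G$ and $H$ have the same degrees. Fix $G,H\in\cC$ with
$G\equiv_2H$ for which the inequality fails, together with the isomorphisms $f_u$.
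Put $\theta=\rho^2$ and $t=\lceil\rho m/10\rceil$.

Orient the edges of $E(H)\setminus E(G)$ arbitrarily. For such an edge $(u,y)$, let
\[
v=f_u^{-1}(y),\qquad x=f_y^{-1}(u).
\]
Call $uv\in E(G)$ its \emph{source} and $yx\in E(G)$ its \emph{target}. These two
edges differ, since otherwise both would equal $uy\notin E(G)$. An edge $ab$ of
$G$ can be a source or target only for $af_a(b)$ and $bf_b(a)$, so each oriented
edge shares a source or target with at most two others. Also, $H$ has at most
$3n/2=o(\rho m)$ light edges. We can therefore choose a set $A'$ of at least
$\rho m/4$ oriented edges, none light in $H$, whose sources and targets are all
distinct.

Now make the following independent random choices. Put each target of $A'$ in a set
$T_0$ with probability $1/2$. Put each edge of $H$ in a graph $H_0$ with
probability $\theta$. Put each triple $(u,w,f_u(w))$ with $w\in N_G(u)$ in a set
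$I$ with probability $\theta$. For a spanning subgraph $G'\subseteq G$ and
$z,z'\ne u$, define
\[
\Phi_u(z,z')=\bigl|\{(w,w'):(u,w,w')\in I,\ P_3^{G'-u}(z,w)>0,\
P_3^{H_0-u}(z',w')>0\}\bigr| .
\]
This function depends only on $G'$, $H_0$ and $I$.

Let $v\in N_G(u)$ and $y=f_u(v)$. Because $f_u$ preserves the 5-cycles through $u$,
it maps $\Gamma_u^G(v)$ onto $\Gamma_u^H(y)$. A pair counted by $\Phi_u(v,z')$ thus
has $w'\in\Gamma_u^H(y)\cap\Gamma_u^H(z')$, and a pair counted by $\Phi_u(z,y)$ has
$w\in\Gamma_u^G(v)\cap\Gamma_u^G(z)$. By Corollary~\ref{cor:overlap},
\begin{equation}\label{eq:false}
\Phi_u(v,z')\le12K\kappa\quad(z'\ne y),\qquad
\Phi_u(z,y)\le12K\kappa\quad(z\ne v).
\end{equation}

Call $(u,y)\in A'$, with source $uv$ and target $yx$, \emph{successful} if
\begin{equation}\label{eq:true}
\Phi_u(v,y)>12K\kappa\quad\text{and}\quad\Phi_y(x,u)>12K\kappa
\end{equation}
for $G'=G-T_0$. By \ref{G1}, $H$ contains at least $\lambda/(3K\tau)$ internally
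disjoint 4-paths from $u$ to $y$. Their preimages under $f_u$ are internally
disjoint 4-paths from $u$ to $v$ in $G$. Such a path contributes to $\Phi_u(v,y)$
if one specified triple is in $I$, three specified edges are in $H_0$, and three
specified edges are outside $T_0$. These events are independent for different
paths, and each has probability at least $\theta^4/8$. Since
\[
\frac{\theta^4\lambda}{24K\tau\kappa}\sim\frac{(\log n)^{4/15}}{24K\tau}\to\infty,
\]
Chernoff's inequality gives the first bound in \eqref{eq:true} with probability
$1-o(1)$, uniformly over $A'$. The second follows in the same way from $f_y$.

By Markov's and Chernoff's inequalities, there is an outcome in which
$|E(H_0)|+|I|\le4\theta m$ and at least $t$ successful edges have their targets in
$T_0$. Choose $t$ of these edges, let $T$ be the set of their targets, and put
$G'=G-T$. Their sources belong to $G'$, and \eqref{eq:true} still holds because
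$G'\supseteq G-T_0$. By \eqref{eq:false}, the oriented source $(u,v)$ determines
$y$ as the unique maximizer of $\Phi_u(v,\cdot)$, and then $x$ as the unique
maximizer of $\Phi_y(\cdot,u)$.

Hence $G$ is determined by $G'$, $H_0$, $I$ and a set of oriented edges of $G'$.
Given $G'$, there are at most $n^{C\theta m}4^m$ choices for the other data. Also,
$\Pbb(G(n,p)=G)\le(2p)^t\,\Pbb(G(n,p)=G')$. Summing over $G'$, the graphs
$G\in\cC$ that violate the theorem have total probability at most
\[
n^{C\theta m}4^m(2p)^t
\le\exp\Bigl\{m\Bigl(C\rho^2\log n+\log4-\frac{\rho\log n}{20}\Bigr)\Bigr\}=o(1).
\qedhere
\]
\end{proof}

\section{Classification of small discrepancies}\label{sec:local}

The arguments of this section are deterministic. Fix $G,H\in\cC$ with $G\equiv_2H$,
together with the isomorphisms $f_u$. Write
\[
R=E(G)\setminus E(H),\qquad A=E(H)\setminus E(G),\qquad k=|R|=|A|.
\]
The sets $R$ and $A$ cover the same set $U$ of vertices, and $|U|\le2k$. Call a
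5-cycle of $G$ \emph{lost} if it contains an edge of $R$.

\begin{proposition}\label{prop:lost}
If $k\le\rho m$, then the number $\Lambda$ of lost cycles is at most
$2\lambda k/\tau^2$.
\end{proposition}

\begin{proof}
Let $D_u=\{a\in N_G(u):f_u(a)\ne a\}$. A 5-cycle $Z$ of $G$ is \emph{moved at $u$}
if it contains an edge $ua$ with $a\in D_u$. Let $M_u$ be the number of cycles $Z$
moved at $u$ for which the 3-path $Z-u$ lies in $H$. We claim that
\begin{equation}\label{eq:Mu}
M_u\le C\kappa|D_u|.
\end{equation}
Let $\phi$ be the restriction of $f_u^{-1}$ to $N_H(u)$, so that $|D(\phi)|=|D_u|$.
Let $Z$ be counted by $M_u$, and let $a,b$ be the ends of $Z-u$. If
$\{f_u(a),f_u(b)\}=\{a,b\}$, then $f_u$ exchanges $a$ and $b$. By
Lemma~\ref{lem:basic}(b), this happens for at most $K|D_u|$ cycles. For every other
$Z$, the pair $(f_u(Z)-u,\,Z-u)$ is a $\phi$-pair in $H$. By \ref{G2}, applied in
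both graphs, each edge is used by at most $6K^2$ of these pairs.
Proposition~\ref{prop:pairs} for $H$ now gives \eqref{eq:Mu}.

At most three edges at $u$ are light in $G$. Hence at least
$(|D_u|-3)\lambda/(2\tau)$ cycles are moved at $u$. Those not counted by $M_u$ are
lost cycles through $u$. Summing over $U$ gives
\[
\frac{\lambda}{2\tau}\Bigl(\sum_{u\in U}|D_u|-6k\Bigr)
\le C\kappa\sum_{u\in U}|D_u|+5\Lambda .
\]
Since $\Lambda\le K\lambda k$ and $\kappa=o(\lambda/\tau)$, we obtain
$\sum_{u\in U}|D_u|\le C\tau k$.

Finally, let $Z$ be a lost cycle without two disjoint edges of $R$. Then all its
$R$-edges contain a common vertex $u\in U$, so $Z-u\subseteq H$. If $ua\in R$, then
$a\notin N_H(u)$ and hence $a\in D_u$. Thus $Z$ is counted by $M_u$. By
Proposition~\ref{prop:single} and \eqref{eq:Mu},
\[
\Lambda\le J_G(R)+\sum_{u\in U}M_u\le\frac{\lambda k}{\tau^2}+C\kappa\tau k
\le\frac{2\lambda k}{\tau^2}.\qedhere
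\]
\end{proof}

\begin{theorem}\label{thm:local}
If $k\le\rho m$ and $X(G)\le\sqrt\tau$, then $H$ is obtained from $G$ by performing
a set of switches.
\end{theorem}

\begin{proof}
\emph{Step 1: all but $Ck/\tau$ pairs of $R\cup A$ are light in $G$.}
Since $\sum_{xy\in R}P_4^G(x,y)\le5\Lambda$, Proposition~\ref{prop:lost} shows that
all but $20k/\tau$ edges $xy\in R$ satisfy $P_4^G(x,y)\le\lambda/(2\tau)$. With the
roles of $G$ and $H$ exchanged, all but $20k/\tau$ edges $xy\in A$ satisfy
\begin{equation}\label{eq:Hlight}
P_4^H(x,y)\le\lambda/(2\tau).
\end{equation}
We have to transfer \eqref{eq:Hlight} to $G$.

At least half the edges of $R$ are light in $G$, so $|U|\le4n^{-1/20}/p$ by
Lemma~\ref{lem:light}(a). By Lemma~\ref{lem:light}(b), $G[U]$ has at most $80k$
edges. Hence at most $160k/\tau$ vertices have degree greater than $\tau$ in
$G[U]$. By Lemma~\ref{lem:light}(a) for $H$, these vertices meet at most
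$480k/\tau$ edges of $A$ that satisfy \eqref{eq:Hlight}. Let $xy$ be any other edge
of $A$ satisfying \eqref{eq:Hlight}. If a path $xabcy$ of $G$ is not in $H$, it
contains an edge of $R$, so $a\in U$ or $c\in U$. It therefore passes through one
of the at most $2\tau$ neighbors of $x$ or $y$ in $G[U]$. By
Lemma~\ref{lem:basic}(c),
\[
P_4^G(x,y)\le\lambda/(2\tau)+2K\tau\le\lambda/\tau .
\]

\smallskip
\emph{Step 2: decomposition into trails.}
Each vertex has the same degree in $G$ and $H$, and the same multiset of neighbor
degrees. So at each vertex $u$ we can match the edges $uv\in R$ bijectively with the
edges $uy\in A$ in such a way that $\deg v=\deg y$. Following these matchings
partitions $R\cup A$ into closed trails. Each trail alternates between $R$ and $A$,
and vertices two steps apart on it have equal degrees.

By Lemma~\ref{lem:light}(c), a trail all of whose pairs are light in $G$ has length
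4, and so is a light square. Call the other trails \emph{exceptional}. By the same
lemma, a trail has at most 20 consecutive light pairs. The length of an exceptional
trail is therefore at most 21 times the number of its pairs that are not light. By
Step~1, the exceptional trails have total length at most $Ck/\tau$.

Call a light square of the decomposition \emph{isolated} if no other trail has a
vertex within distance 3 of it in $G$. By Lemma~\ref{lem:light}(e), only a vertex of
an exceptional trail can prevent this, and each such vertex does so for at most four
squares. Consequently,
\begin{equation}\label{eq:isolated}
\text{all but $Ck/\tau$ edges of $R$ belong to isolated squares.}
\end{equation}

\smallskip
\emph{Step 3: every isolated square $\sigma$ is a switch.}
By Lemma~\ref{lem:light}(d), $\sigma$ is clean. Suppose that $xy$ is a side and
$xabcy$ is a path in $G$. Let $xy'$ be the other side at $x$. Since $\sigma$ is
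clean, the vertices $a,b,c$ are not in $\sigma$. Since $\sigma$ is isolated, they
are not in $U$. The path thus lies in both graphs, and together with $xy$ it forms a
5-cycle through $a$ that lies in exactly one of them.

The two graphs have equally many 5-cycles through $a$. Hence some 5-cycle $Z'$
through $a$ lies only in the other graph, which is the one containing $xy'$. The
cycle $Z'$ contains a pair of $R\cup A$, and so it has at least two vertices in $U$.
Follow $Z'$ from $a$ in both directions until $U$ is reached. This gives a path $W$
of length at most 4, with distinct ends $z,z'\in U$ and with internal vertices
outside $U$. All its edges belong to both graphs. We may assume that $z$ is at most
two steps from $a$ along $W$.

The edge $xa$, followed by the part of $W$ from $a$ to $z$, is a walk of length at
most 3 in $G$ that uses no side of $\sigma$. Isolation gives $z\in\sigma$, and
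cleanness then gives $z=x$. Since $x$ is in no triangle, $W$ starts with $xa$. If
$W$ had length at most 3, isolation would give $z'\in\sigma$, contradicting
cleanness. So $W$ has length 4, and the pair of $R\cup A$ on $Z'$ is $xz'$. It is a
side of $\sigma$ other than $xy$, so $z'=y'$. Now $xabcy$ and $W$ contradict
Lemma~\ref{lem:light}(d).

\smallskip
\emph{Step 4: conclusion.}
By \eqref{eq:isolated} and Step~3, $k\le2X(G)+Ck/\tau$. Hence $k\le3\sqrt\tau$, and
so $Ck/\tau<1$. By \eqref{eq:isolated} again, every edge of $R$ belongs to an
isolated square. Thus every trail is a switch of $G$.
\end{proof}

\section{From typical competitors to all competitors}\label{sec:final}

So far both graphs have been required to be typical. We remove this requirement
using the fact that all members of $[G]$ are equally likely.

\begin{lemma}\label{lem:fibre}
Suppose that \eqref{eq:range} holds and $\mu=O(1)$. Then, with high probability,
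$[G]$ consists of exactly $2^{X(G)}$ graphs, obtained by performing the subsets of
the switches of $G$.
\end{lemma}

\begin{proof}
By \eqref{eq:mu} we have $\xi\ge0$, and Proposition~\ref{prop:moments} gives
$\Ebb X=O(1)$. Let $\cT$ be the set of $G\in\cC$ that satisfy $X(G)\le\sqrt\tau$ and
the conclusion of Theorem~\ref{thm:global}. Then $\Pbb(G\notin\cT)=o(1)$.

For $G\in\cT$, the switches are pairwise at distance at least 4 by
Lemma~\ref{lem:light}(e). Performing their subsets gives a set $\mathcal S(G)$ of
$2^{X(G)}$ graphs. By Theorem~\ref{thm:local} and Lemma~\ref{lem:switch},
\begin{equation}\label{eq:sandwich}
[G]\cap\cT\subseteq\mathcal S(G)\subseteq[G].
\end{equation}

Fix $M\ge1$, and consider a class $[G]\not\subseteq\cT$ with $G\in\cT$ and
$X(G)\le M$. By \eqref{eq:sandwich}, it has at most $2^M$ members in $\cT$, and it
has at least one member outside. All its members have the same number of edges, and
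hence the same probability. Summing over these classes gives
\[
\Pbb\bigl([G]\not\subseteq\cT\bigr)\le(2^M+1)\Pbb(G\notin\cT)+\Pbb(X>M)
\le o(1)+C/M .
\]
As $M$ is arbitrary, $[G]\subseteq\cT$ with high probability. In that case
\eqref{eq:sandwich} gives $[G]=\mathcal S(G)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:structure}]
We have $\mu\to0$ in the range of \eqref{eq:dense} and $\mu\to\infty$ in the range of
\eqref{eq:sparse}, so the formula in Theorem~\ref{thm:main} holds there. Passing to
subsequences, we may assume \eqref{eq:range} and $\mu\to\mu_0\in[0,\infty]$.

If $\mu_0=\infty$, Proposition~\ref{prop:moments} with $r=1,2$ and Chebyshev's
inequality show that $G$ has a switch with high probability. By
Lemma~\ref{lem:switch} and \eqref{eq:labels}, with high probability $G$ is not
reconstructible.

If $\mu_0<\infty$, the method of factorial moments shows that $X$ converges to a
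Poisson variable of mean $\mu_0$. By Lemma~\ref{lem:fibre} and \eqref{eq:labels},
with high probability the graphs in $\mathcal S(G)$ represent the isomorphism classes
with deck $D_2(G)$, once each. The probability of reconstructibility is therefore
$\Pbb(X=0)+o(1)=e^{-\mu_0}+o(1)$.

Finally, \eqref{eq:window} gives $\mu=\frac1{16\pi}(\lambda/\log n)^{1/4}e^{-4c_n}$.
In the range \eqref{eq:range}, this tends to $\infty$,
$\frac{\sqrt3}{32\pi}e^{-4c}$ or $0$ according as $c_n$ tends to $-\infty$, $c$ or
$\infty$.
\end{proof}

\begin{remark}
The densities not covered by Theorem~\ref{thm:main} are elementary. If
$n^5p^4/2\to\nu<\infty$, the probability of reconstructibility tends to
$(1+\nu)e^{-\nu}$. Indeed, with high probability all components are trees on at most
five vertices, and the number $Z$ of five-vertex paths among them is asymptotically
Poisson of mean $\nu$~\cite{ER}. If $Z\ge2$, two such paths can be replaced by paths
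on four and six vertices without changing the deck, as noted in~\cite{JKRS}. Suppose
that $Z\le1$, and consider any graph with the same deck. The neighbor degrees
determine its star components. Any other vertex of degree at least 3 has neighbor
degrees $1,1,2$, and its neighbor of degree 2 has neighbor degrees $1,3$; this
determines its component. The remaining components have maximum degree 2, and exactly
$Z$ of their vertices have neighbor degrees $2,2$. They are therefore $Z$ paths on
five vertices and a determined number of paths on four.
\end{remark}

\appendix
\section{Proofs of the preliminary results}\label{app:prelim}

We use the following standard inequality of Erd\H os and Tetali~\cite{ET}. If
$(E_i)$ is a family of nonempty edge sets with $\sum_ip^{|E_i|}\le\nu$, then a union
bound gives
\begin{equation}\label{eq:ET}
\Pbb(G\text{ contains $t$ pairwise disjoint sets }E_i)\le\frac{\nu^t}{t!}
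\le\Bigl(\frac{e\nu}t\Bigr)^t .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:switch}]
First consider one switch, and put $G^-=G-v_1v_2-v_3v_4$. We measure distances in
$G^-$. There the ends of each side are at distance at least 5, and opposite vertices
are at distance at least 4. Each $F\in\{G,H\}$ is $G^-$ together with a perfect
matching between $\{v_1,v_3\}$ and $\{v_2,v_4\}$. Let $w$ be any vertex. By symmetry,
assume that $v_1$ is a vertex of the switch closest to $w$, and let $v$ be its mate
in $F$.

If $w$ is at distance at least 2 from $v_1$, then $B_2(F,w)=B_2(G^-,w)$, because this
ball cannot contain both ends of a side. If $w$ is at distance 1 from $v_1$, then it
is at distance at least 4 from $v$ and at least 3 from the other two vertices. So
$B_2(F,w)$ is $B_2(G^-,w)$ with a leaf attached at $v_1$. If $w=v_1$, then $v$ and its
neighbors in $G^-$ are at distance at least 4 from $w$, and they induce a star since
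$v$ is in no triangle. So $B_2(F,w)$ is $B_2(G^-,w)$ together with a star with
$\deg_Gv-1$ leaves whose center is joined to $w$. As $\deg v_2=\deg v_4$, in each case
the rooted isomorphism type does not depend on $F$.

For several switches, perform them one at a time. This changes no degree. By the
distance assumption, it changes no triangle or path of length at most 4 starting at a
switch not yet performed. These therefore remain switches.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
The degree bound follows from Chernoff's inequality. For $d\ge\log n$ one has
$\|\mathbf A-\Ebb\mathbf A\|\le C\sqrt d$ with high probability
\cite[Theorem~5.2]{LR} (see also~\cite{FO}). This gives (a).

Apply \eqref{eq:ET} to the 2-paths, 3-paths and 4-paths between $x$ and $y$, with
\[
(\nu,t)=(n^{-1/3},7),\qquad(n^{-3\gamma},\lceil1/\gamma\rceil),\qquad
(\lambda,\lceil243\lambda\rceil)
\]
respectively. Each bound is $o(n^{-2})$. So with high probability no pair is joined
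by $t$ internally disjoint paths of the respective length. Then $P_2(x,y)\le6$. A
vertex $z\notin\{x,y\}$ lies on at most $P_2(x,z)+P_2(z,y)\le12$ of the 3-paths. The
internal vertices of a maximal internally disjoint family meet every path, so
$P_3(x,y)\le24\lceil1/\gamma\rceil$. Next, $z$ lies on at most
$P_3(x,z)+P_2(x,z)P_2(z,y)+P_3(z,y)\le C$ of the 4-paths. This proves (c), and a
maximal family again gives $P_4(x,y)\le C\lambda$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pairs}]
Fix $u$ and condition on $N(u)$, which we may assume has size at most $2d$. The graph
$G-u$ is independent of $N(u)$. There are no $\phi$-pairs if $D(\phi)=\varnothing$, so
fix $\phi$ with $|D(\phi)|=j\ge1$.

Consider the potential $\phi$-pairs $(P,P')$ in the complete graph. One end of $P$ is
in $D(\phi)$, so there are at most $2djn^2$ choices for $P$. Given $P$, the ends of
$P'$ are fixed, and $P'\ne P$. According as $P'$ has two, one or no internal vertices
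outside $P$, it has at least three, two or one edges outside $P$. Hence
\[
\sum_{P'}p^{|E(P')\setminus E(P)|}\le n^2p^3+8np^2+16p\le2n^2p^3,
\qquad
\sum_{(P,P')}p^{|E(P\cup P')|}\le4j\lambda n^2p^3 .
\]
By \eqref{eq:ET}, the probability that there are $\kappa j$ edge-disjoint $\phi$-pairs
is at most $(4e\lambda n^2p^3/\kappa)^{\kappa j}\le n^{-\gamma\kappa j}$. There are at
most $n^{2j}$ maps with $|D(\phi)|=j$, and
$n\sum_{j\ge1}n^{2j-\gamma\kappa j}=o(1)$. So with high probability this happens for
no $u$ and $\phi$. Each pair uses at most six edges. A family of $s$ pairs as in the
statement thus contains at least $s/(6L)$ edge-disjoint ones, and the result follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:overlap}]
Let $\phi$ send $v$ to $z$ and fix the other neighbors of $u$. For each
$w\in\Gamma_u(v)\cap\Gamma_u(z)$, choose 3-paths in $G-u$ from $v$ to $w$ and from $z$
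to $w$. They form a $\phi$-pair. Appending $wu$ turns the chosen paths into distinct
4-paths from $v$ to $u$ and from $z$ to $u$. Every edge of a 4-path contains an
internal vertex, so by Lemma~\ref{lem:basic}(c) each edge is used by at most $2K$
pairs. Apply Proposition~\ref{prop:pairs}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:single}]
We adapt the argument of \cite[Appendix~A]{Chen}. The spectral bound takes the place
of the path count of Baron and Kahn~\cite{BK} used there.

An \emph{$S$-path} from $x$ to $y$ is a 4-path $xabcy$ with $ab\in S$. For
$S\subseteq E(F)$, let $\mathcal Q(F,S)$ be the set of pairs $\{x,y\}$ such that, in
one of the two directions, $F$ contains at least $\lambda/\tau^7$ internally disjoint
$S$-paths.

Let $G$ satisfy the conclusion of Lemma~\ref{lem:basic}, and let $S$ be a
counterexample of size $s$. Put $\beta=s/m\le\rho$ and $t=\lceil s/\tau^3\rceil$. Each
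cycle counted by $J_G(S)$ consists of an oriented edge $(x,y)$ of $S$ and an $S$-path
from $x$ to $y$. The oriented edges with fewer than $\lambda/(4\tau^2)$ such paths
account for at most $\lambda s/(2\tau^2)$ cycles. Each other oriented edge accounts
for at most $K\lambda$. By \ref{G1}, at least $s/(4K\tau^2)$ edges of $S$ therefore
have, in some direction, at least $\lambda/(12K\tau^2)$ internally disjoint $S$-paths.
Call these edges \emph{active}. In particular, $s\ge\lambda/(12K\tau^2)$.

Independently place each edge of $S$ in $T_0$ with probability $1/2$, in $S_0$ with
probability $\tau^{-4}$, and otherwise in neither. An $S$-path becomes an $S_0$-path
of $G-T_0$ with probability at least $\tau^{-4}/8$. By Chernoff's inequality, each
active edge belongs to $\mathcal Q(G-T_0,S_0)$ with probability $1-o(1)$. Since
$s/\tau^4\to\infty$, there is an outcome with $|S_0|\le2s/\tau^4$ in which $T_0$
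contains a set $T$ of $t$ such edges. With $G'=G-T$ we have
\begin{equation}\label{eq:T}
S_0\subseteq E(G'),\qquad T\subseteq\mathcal Q(G',S_0)\subseteq\mathcal Q(G,S).
\end{equation}

We next bound $|\mathcal Q(G,S)|$. Let $g(a)$ be the number of edges of $S$ at $a$, so
that $\|g\|_1=2s$ and $\|g\|_2^2\le4ds$. Two internally disjoint $S$-paths
$xa_1b_1c_1y$ and $xa_2b_2c_2y$ are determined by the tuple $(x,a_1,b_1,a_2,b_2)$ and
the 4-path $b_1c_1yc_2b_2$. The number of tuples is at most
\[
\|\mathbf Ag\|_2^2\le\bigl(p\sqrt n\,\|g\|_1+K\sqrt d\,\|g\|_2\bigr)^2
\le C(np^2s^2+d^2s),
\]
and each tuple allows at most $K\lambda$ such 4-paths. Each member of
$\mathcal Q(G,S)$ gives at least $\lambda^2/(2\tau^{14})$ ordered pairs of paths.
Therefore
\begin{equation}\label{eq:Q}
p\,|\mathcal Q(G',S_0)|\le C\tau^{14}s\,(\beta+1/d)\le C\tau^{14}s\beta^{1/5}
\le\frac{t\beta^{1/6}}{2e}.
\end{equation}
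Here we used $1/d\le m^{-1/5}\le\beta^{1/5}$ and then $\beta\le(\log n)^{-1/20}$.

Now fix $s$ and a graph $G'$ with at most $m$ edges. There are at most
$(e\tau^4/(2\beta))^{2s/\tau^4}\le\beta^{-4t/\tau}$ choices for $S_0$. Whenever
\eqref{eq:Q} holds, there are at most $(\beta^{1/6}/(2p))^t$ choices for $T$ in
\eqref{eq:T}. The graph $G'\cup T$ has probability at most $(2p)^t$ times that of
$G'$. Summing over $G'$, counterexamples of size $s$ contribute probability at most
$\beta^{t/6-4t/\tau}\le e^{-s/\tau^3}$. The sum of this bound over
$s\ge\lambda/(12K\tau^2)$ is $o(1)$.
\end{proof}

To prove Lemma~\ref{lem:light} we need a way to count configurations of light pairs.
Let $U\subseteq[n]$ have fixed size $j$, and let $\Pi$ be a set of $b\ge1$ pairs in
$U$. Let $\mathcal F_U$ be the $\sigma$-field generated by the edges meeting $U$. For
$x\in U$, let $V_x$ be the set of vertices outside $U$ whose only neighbor in $U$ is
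$x$. Let $V_0$ be the set of vertices outside $U$ with no neighbor in $U$. The event
\[
\mathcal E_U=\bigl\{\deg x\le2d\text{ and }\bigl||V_x|-d\bigr|\le d^{2/3}
\text{ for all }x\in U\bigr\}\in\mathcal F_U
\]
fails with probability $n^{-\omega(1)}$, by Chernoff's inequality.

Let $Y$ count the vertices of $V_0$ that have neighbors in both $V_x$ and $V_y$ for
some $xy\in\Pi$. Then $Y\le\sum_{xy\in\Pi}P_4(x,y)$. Condition on $\mathcal F_U$, and
suppose that $\mathcal E_U$ holds. The events that $z\in V_0$ has a neighbor in $V_x$
are independent over all $z$ and $x$. Each has probability $dp(1+O(d^{-1/3}))$,
because $dp\le d^{-1/3}$. By inclusion--exclusion and $|V_0|=n-O(d)$,
\begin{equation}\label{eq:Y}
Y\sim\operatorname{Bin}(|V_0|,\alpha),\qquad
\alpha=b(dp)^2\bigl(1+O(d^{-1/3})\bigr),\qquad
|V_0|\alpha=b\lambda\bigl(1+O(d^{-1/3})\bigr).
\end{equation}

A \emph{pattern} consists of $j$ vertices, a set of $a$ edges, a set of $b\ge1$ marked
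pairs (which may include edges), and a partition of the vertices into $j-h$ classes. A
\emph{copy} in $G$ is an injection into $[n]$ that sends edges to edges, marked pairs
to light pairs, and each class to vertices of equal degree. The \emph{weight} of the
pattern is
\[
w=16j-12a-9b-2h .
\]

\begin{lemma}\label{lem:pattern}
The expected number of copies of a fixed pattern is at most
$n^{w/16}e^{-b\xi+o(\lambda)}+n^{-\omega(1)}$. In particular, if $\xi\ge0$ and $w<0$,
then with high probability there is no copy.
\end{lemma}

\begin{proof}
Fix an injection, with image $U$ and marked pairs $\Pi$. Given $G[U]$, the degrees of
the vertices of $U$ are independent shifted binomial variables, with point
probabilities $O(d^{-1/2})$. So the edge and degree requirements, which are
$\mathcal F_U$-measurable, hold with probability $O(p^ad^{-h/2})$. If all marked pairs
are light, then $Y\le b\lambda/\tau$. On $\mathcal E_U$, \eqref{eq:Y} gives
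\[
\Pbb(Y\le b\lambda/\tau\mid\mathcal F_U)
\le\tau^{b\lambda/\tau}\,\Ebb[\tau^{-Y}\mid\mathcal F_U]
\le\tau^{b\lambda/\tau}e^{-(1-1/\tau)|V_0|\alpha}=e^{-b\lambda+o(\lambda)} .
\]
Sum over the at most $n^j$ injections, and substitute $p=n^{-3/4}\lambda^{1/4}$,
$d=n^{1/4}\lambda^{1/4}$ and $e^{-\lambda}=n^{-9/16}e^{-\xi}$. For the last assertion,
note that $e^{-b\xi+o(\lambda)}\le n^{o(1)}$ when $\xi\ge0$.
\end{proof}

\begin{lemma}\label{lem:union}
Any $r$ distinct light squares form a copy of a pattern of weight at most $0$ whose
marked pairs are their sides. If two of the squares share a vertex, the weight can be
taken to be at most $-6$.
\end{lemma}

\begin{proof}
Add the squares one at a time, beginning with two intersecting ones if there are any. A
square with four new vertices, taken with its two degree equalities, adds weight
$64-24-36-4=0$. For the other squares we impose no degree equalities. A square with
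$i\in\{1,2,3\}$ new vertices has at least $i+1$ new sides, of which at least $i/2$ are
edges. It adds at most $16i-6i-9(i+1)\le-6$. A square with no new vertex adds at most
$0$, and at most $-9$ if it has a new side. The second square always has a new side.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:light}]
Each application of Lemma~\ref{lem:pattern} below involves a bounded number of
patterns.

(a) A light edge has weight $11$, so $p$ times the expected number of light edges is
at most $n^{-1/16+o(1)}$. Markov's inequality gives the first claim. A star of four
light edges has weight $80-48-36<0$.

(b) The probability that some set of $j\le4n^{-1/20}/p$ vertices spans at least $40j$
edges is at most $n^j(ejp/80)^{40j}\le n^{-j}$. Sum over $j\ge1$.

(c) A light trail of length $2\ell$ with $j$ distinct vertices gives a pattern with
$a=\ell$, $b=2\ell$ and $h\ge j-2$. Its weight is at most $14j-30\ell+4$. Since
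$j\le2\ell+1$, this is at most $18-2\ell$, which is negative for $\ell=10$. For a
closed trail $j\le2\ell$, and the weight is at most $4-2\ell$. This excludes
$3\le\ell\le9$, and a longer closed trail would contain a light trail of length 20.

(d) Joining two vertices of a pattern by a new path of length $i$ changes the weight
by $16(i-1)-12i=4i-16$. A light square has weight $0$. Suppose that two of its vertices
are within distance 3 once its two edges are deleted. A shortest such connection, over
all pairs, has no internal vertex in the square, so it gives a pattern of negative
weight. If there is no such connection, a triangle at a vertex of the square has two
new vertices and three new edges, and gives weight $-4$. Thus with high probability all
light squares are clean.

In a clean square, a 4-path between two of its vertices has no internal vertex in the
square. Suppose that two paths as in (d) share their first edge. Adding the path from
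$x$ to $y$ leaves the weight at $0$. Follow the other path from $y'$ until it first
meets this one. This adds a path of length at most 3, and the weight becomes negative.

(e) Intersecting light squares are excluded by Lemma~\ref{lem:union}. Two disjoint
light squares, together with a shortest path of length at most 3 between them, also
have negative weight. Finally, suppose that five light squares at pairwise distance at
least 4 are all within distance 3 of a vertex $z$. Take a shortest path from $z$ to
each. Each path meets the squares only in its last vertex. The union of the paths is
connected and has $a\le15$ edges, none of them a side. It has at most $a+1-5$ vertices
outside the squares. The resulting pattern has weight at most $16(a-4)-12a\le-4$.
\end{proof}

\section{Proof of Proposition~\ref{prop:moments}}\label{app:moments}

The factorial moment is the expected number of ordered $r$-tuples of distinct switches.
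By Lemma~\ref{lem:union}, each tuple gives a copy of one of boundedly many patterns,
with $4\le b\le4r$ and $w\le0$. Each copy arises from boundedly many tuples. If
$\lambda>\log n$, then $\xi\ge7\lambda/16$. Lemma~\ref{lem:pattern} and \eqref{eq:mu}
then show that the factorial moment and $\mu$ are both $o(1)$. From now on let
$\lambda\le\log n$.

By Lemmas~\ref{lem:pattern} and~\ref{lem:union} and \eqref{eq:mu}, the tuples in which
two switches share a vertex contribute at most
\[
n^{-3/8+o(1)}\max\{1,e^{-4r\xi}\}=o(1+\mu^r).
\]

For the other tuples, fix $r$ disjoint ordered quadruples $(v_1,v_2,v_3,v_4)$ of
distinct vertices. Let $U$ be their union, and let $\Pi$ be the set of their $4r$
sides. Let $\mathcal W$ be the event that every quadruple is a switch with edges
$v_1v_2,v_3v_4$. We claim that
\begin{equation}\label{eq:W}
\Pbb(\mathcal W)=(1+o(1))\Bigl(\frac{p^2e^{-4\lambda}}{4\pi d}\Bigr)^r .
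\end{equation}
The right side is at least $n^{-C}$, so errors of size $n^{-\omega(1)}$ can be ignored.

Let $\mathcal D\in\mathcal F_U$ be the event that the $2r$ prescribed edges are present
and the $2r$ degree equalities hold. Given $G[U]$, the degrees in $U$ are independent
$\operatorname{Bin}(n-4r,p)$ variables with bounded shifts. A difference of two of them
has variance $(2+o(1))d$. By the local limit theorem, it vanishes with probability
$(1+o(1))(4\pi d)^{-1/2}$, whatever $G[U]$ is. Hence
\[
\Pbb(\mathcal D)=(1+o(1))\Bigl(\frac{p^2}{4\pi d}\Bigr)^r .
\]
Since $\lambda d^{-1/3}\to0$ and $\lambda\alpha\to0$, \eqref{eq:Y} gives
\[
\Pbb(Y=0\mid\mathcal F_U)=(1+o(1))e^{-4r\lambda}\qquad\text{on }\mathcal E_U .
\]
As $\mathcal W\subseteq\mathcal D\cap\{Y=0\}$, the upper bound in \eqref{eq:W} follows.

For the lower bound, let $\mathcal D'\subseteq\mathcal D\cap\mathcal E_U$ be the event
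that, in addition, $G[U]$ has only the prescribed edges and no vertex outside $U$ has
two neighbors in $U$. Given $\mathcal D$, a further edge in $U$ has probability $O(p)$.
Given $G[U]$ and the degrees in $U$, the neighborhoods outside $U$ are independent
uniform sets. If the degrees are at most $2d$, these sets are disjoint with probability
$1-O(d^2/n)=1-o(1)$. Thus $\Pbb(\mathcal D')=(1+o(1))\Pbb(\mathcal D)$.

Condition on $\mathcal F_U$, and suppose that $\mathcal D'$ holds. The set
$\bigcup_{x\in U}V_x$ spans no edge with probability $1-O(d^2p)=1-o(1)$, independently
of $Y$. Suppose that it spans no edge and that $Y=0$. Then no vertex of $U$ lies in a
triangle. A path between two vertices of $U$ whose interior is nonempty and avoids $U$
has length at least 4. If the length is 4, its midpoint lies in $V_0$, so its ends do
not form a side. Since $G[U]$ is the prescribed matching, all $r$ quadruples are
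switches. This proves \eqref{eq:W}.

Each switch is described by exactly four ordered quadruples, one for each choice of
$v_1$. The tuples of disjoint switches therefore contribute
\[
(1+o(1))\Bigl(\frac{n^4}4\cdot\frac{p^2e^{-4\lambda}}{4\pi d}\Bigr)^r=(1+o(1))\mu^r ,
\]
which completes the proof.\qed

\begin{thebibliography}{99}
\bibitem{BK} J.~D. Baron and J. Kahn, On the cycle space of a random graph,
\emph{Random Structures Algorithms} 54 (2019), 39--68.
\bibitem{Bollobas} B. Bollob\'as, Almost every graph has reconstruction number three,
\emph{J. Graph Theory} 14 (1990), 1--4.
\bibitem{Chen} Y. Chen, The second reconstruction transition for random graphs from
2-neighborhoods, arXiv:2611.07890 (2026).
\bibitem{DJM} J. Ding, Y. Jiang and H. Ma, Shotgun threshold for sparse
Erd\H os--R\'enyi graphs, arXiv:2208.09876 (2022).
\bibitem{ER} P. Erd\H os and A. R\'enyi, On the evolution of random graphs,
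\emph{Publ. Math. Inst. Hungar. Acad. Sci.} 5 (1960), 17--61.
\bibitem{ET} P. Erd\H os and P. Tetali, Representations of integers as the sum of $k$
terms, \emph{Random Structures Algorithms} 1 (1990), 245--261.
\bibitem{FO} U. Feige and E. Ofek, Spectral techniques applied to sparse random graphs,
\emph{Random Structures Algorithms} 27 (2005), 251--275.
\bibitem{GM} J. Gaudio and E. Mossel, Shotgun assembly of Erd\H os--R\'enyi random
graphs, \emph{Electron. Commun. Probab.} 27 (2022), no.~5, 1--14.
\bibitem{HT} H. Huang and K. Tikhomirov, Shotgun assembly of unlabeled
Erd\H os--R\'enyi graphs, \emph{Probab. Theory Related Fields} (2025), 575--624;
arXiv:2108.09636.
\bibitem{JKRS} T. Johnston, G. Kronenberg, A. Roberts and A. Scott, Shotgun assembly of
random graphs, \emph{Probab. Theory Related Fields} (2025),
doi:10.1007/s00440-025-01380-x; arXiv:2211.14218.
\bibitem{LR} J. Lei and A. Rinaldo, Consistency of spectral clustering in stochastic
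block models, \emph{Ann. Statist.} 43 (2015), 215--237.
\bibitem{MR} E. Mossel and N. Ross, Shotgun assembly of labeled graphs,
\emph{IEEE Trans. Netw. Sci. Eng.} 6 (2019), 145--157.
\bibitem{Muller} V. M\"uller, Probabilistic reconstruction from subgraphs,
\emph{Comment. Math. Univ. Carolinae} 17 (1976), 709--719.
\end{thebibliography}

\end{document}
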